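\documentclass{llncs}

\usepackage[ruled]{algorithm2e}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Valid Consensus by Medians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Tight Bounds for Many Opinions under an Adaptive Adversary}
\institute{}

\maketitle

\begin{abstract}
The median rule is a memoryless gossip protocol in which each of $n$ nodes repeatedly adopts the median of its own value and two sampled values. It is fast, but it has been considered unsuitable for valid consensus, because an adversary might make the nodes agree on a value that none of them started with. We determine the probability of this event. Against an adaptive adversary who writes arbitrary values on $T$ nodes per round, the rule settles on a valid value in $O(\log n)$ rounds, for any number of opinions, except with probability $O(T\log n/\sqrt n)$. This bound is tight, and $\sqrt n/\log n$ is the threshold for both validity and logarithmic running time. Moreover, with $m$ legal values and $T=\sqrt n$, the rule needs $\Theta(\log n+\log m)$ rounds for all $m$ up to $2^{n^{c}}$, where $c>0$ is a constant. This improves the $O(\log m\log\log n+\log n)$ bound of Doerr et al.\ and shows that the dependence on $m$ cannot be removed.
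\end{abstract}

\section{Introduction}

Large systems often need to agree on one value without a coordinator. Replicas may have to pick a version of a file, or sensors a reading to report. When there are only two options, a few rounds of random sampling settle the matter, even if some nodes are tampered with along the way. With many options there is a further requirement, called {\it validity}: the agreed value must be one that an honest node proposed.

Suppose, for instance, that each of $n$ servers proposes a different record, and that an intruder can overwrite the records of a few servers in every round. Agreement on a forged record is worse than no agreement. Yet a server that remembers only its current record cannot tell a forgery from an honest proposal, since at first both are equally rare. Majority-based rules protect against forgeries by letting rare values spread slowly. As a result, they need polynomially many rounds when all proposals differ.

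In this paper, we show that this slowdown is unnecessary. We study the median rule of Doerr et al.~\cite{Doerr}, in which a node samples two nodes and keeps the middle one of the three values it sees. The rule applies to any values that can be ordered, such as bit strings. We prove that an adversary who overwrites $T$ nodes per round changes the distribution of the outcome by only $O(T\log n/\sqrt n)$ in total variation. For example, if $T=n^{0.4}$, then after $O(\log n)$ rounds all but $O(T)$ servers hold the same honest record, except with probability $O(n^{-0.1}\log n)$.

We also show that the logarithm in this bound is necessary. Once $T$ is much larger than $\sqrt n/\log n$, an adversary with a large supply of values can delay agreement well beyond logarithmic time. It does so without favoring either side of the median. It only keeps splitting the values in the middle into new ones.

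\subsection{Related Work and Our Contributions}

We review the results closest to ours before stating what is new.

\subsubsection{The median rule}

Doerr et al.~\cite{Doerr} proved that the rule reaches consensus in $O(\log n)$ rounds with high probability when there is no adversary. With $m$ legal values and $\sqrt n$ corruptions per round, their bound is $O(\log m\log\log n+\log n)$. We use their reduction to two values. Cachin et al.~\cite{Cachin} obtain $O(\log n)$ rounds for a variant of the rule against a delayed adversary that blocks nodes. Haeupler et al.~\cite{Haeupler} use medians of three to approximate the median under many corruptions, which does not require the nodes to agree.

\subsubsection{Valid consensus with many opinions}

Becchetti et al.~\cite{Becchetti} studied valid stabilizing consensus against an adversary who can introduce new opinions. They remark that the median rule does not guarantee validity, even against polylogarithmically many corruptions, and they analyze the 3-majority rule instead. With $k$ opinions, their running time is polynomial in $k$ and $\log n$. Ghaffari and Lengler~\cite{Ghaffari} improved it to $O(k\log n)$ for $k$ up to a power of $n$, tolerating $O(\sqrt n/k^{3/2})$ corruptions per round. Shimizu and Shiraga~\cite{Shimizu} showed that 3-majority needs $\tilde\Theta(\min\{k,\sqrt n\})$ rounds even without an adversary. Robinson et al.~\cite{Robinson} achieve logarithmic time with a different protocol, against a delayed adversary that blocks nodes.

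\subsubsection{Tools}

Goel and Lee~\cite{Goel} computed the law of the winner's rank in a sequential median-of-three urn by taking differences of two-color absorption probabilities. In their process this law is binomial. We define the corresponding law in the same way, but have no formula for it and need to prove that it is smooth. Measuring an adversary's power by its effect on a conditional-probability martingale is standard in collective coin flipping (see, e.g., \cite{Lichtenstein}). The backward chain in Sect.~\ref{sec:lower} is a dual in the sense of Siegmund~\cite{Siegmund}.

\subsubsection{Our contributions}

Write $\lambda=T\log n/\sqrt n$. We prove the following.
\begin{enumerate}
\item For any number of opinions, the median rule settles on a valid value in $O(\log n)$ rounds with probability $1-O(\lambda)$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:valid}). To our knowledge, this is the first such guarantee in polylogarithmic time for a memoryless rule with a constant sample size.
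\item Both parts of this guarantee are sharp. For $\lambda\le1$, an adversary can make a forged value win with probability $\Omega(\lambda)$ (Theorem~\ref{thm:forge}). For large $\lambda$ and $T\le\sqrt n$, it can prevent agreement for $e^{\Omega(\lambda)}\log n$ rounds (Theorem~\ref{thm:stall}).
\item With $m$ legal values and $T=\sqrt n$, the worst-case time is $\Theta(\log n+\log m)$ for $2\le m\le2^{n^c}$ (Theorem~\ref{thm:finite} and Corollary~\ref{cor:stall}).
\end{enumerate}
The first two items quantify the remark of Becchetti et al. For polylogarithmic $T$, validity does fail, but the worst-case failure probability is $n^{-1/2}$ up to polylogarithmic factors.

\subsubsection{Outline of the paper}

Section~\ref{sec:model} defines the model. Section~\ref{sec:upper} proves the upper bounds and Sect.~\ref{sec:lower} the lower bounds. Section~\ref{sec:future} lists open questions. Two technical proofs are given in the appendices.

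\section{The Median Rule and Validity}\label{sec:model}

\subsection{The median rule}

There are $n$ nodes, each holding a value from a totally ordered set $\Sigma$. The process runs in synchronous rounds (Alg.~\ref{alg:median}). {\it Time $t$} refers to the configuration after $t$ rounds.

\begin{algorithm}[ht]
\KwIn{A value in $\Sigma$ for each of the $n$ nodes}
\For{$t=1,2,\ldots$}{
  {\it Rewrite:} the adversary gives arbitrary values in $\Sigma$ to at most $T$ nodes\;
  {\it Update:} every node samples two nodes, independently and uniformly with replacement, and adopts the median of their values and its own\;
}
\caption{The median rule with a $T$-bounded adversary}
\label{alg:median}
\end{algorithm}

The adversary sees the entire history, may randomize, and may pick different nodes in each round. It does not know future samples. Throughout, $1\le T\le\sqrt n$, the number $n$ is sufficiently large, and logarithms are natural unless a base is shown. The letters $c$ and $C$ denote positive constants that may change from line to line.

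\subsection{Settling and validity}

The adversary can always make $T$ nodes dissent, so we ask for agreement up to $O(T)$ nodes. Fix a constant $a\ge1$, on which other constants may depend.

\begin{definition}
The process {\em settles on $v$ by round $t$} if, at every time from $t$ to $t+n^a$, all but at most $(8a+4)T$ nodes hold $v$. A value is {\em valid} if it is initially held by a node that is not rewritten in the first round.
\end{definition}

\begin{example}\label{ex:forge}
Half of the nodes hold $0$ and half hold $2$. The adversary writes the value $1$ on a few nodes of each kind. In expectation, the number of $1$'s then grows by a factor of about $3/2$ per round, which suggests that the forged value will take over. However, the imbalance between $0$'s and $2$'s grows at the same rate, and random sampling makes it of order $\sqrt n$ after a single round. The forged value therefore usually ends up on the losing side.
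\end{example}

An adaptive adversary can do more than in Example~\ref{ex:forge}, since it can follow the median as it moves and can push it towards its own values. The next section bounds the effect of all such strategies.

\section{The median rule reaches valid consensus in logarithmic time}\label{sec:upper}

\subsection{Background: Two values}

A {\it lower set} is a set $D\subseteq\Sigma$ such that $u<v\in D$ implies $u\in D$. A median of three lies in $D$ exactly when at least two of the three values do. Hence, if $x=pn$ nodes hold values in $D$ before an update, the number afterwards is distributed as
\[
S_x=\mathrm{Bin}(x,\,2p-p^2)+\mathrm{Bin}(n-x,\,p^2),
\]
with independent summands. Its mean is $\mu(x)=n(3p^2-2p^3)$. The same formula applies to complements of lower sets.

Put $d(x)=|x-n/2|$. We have $0\le\mu'\le3/2$ and $\mu(x)\le3x^2/n$. The numbers $\mu(x)$ and $x$ lie on the same side of $n/2$, and
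\begin{equation}\label{eq:drift}
d(\mu(x))=\tfrac32d(x)-2d(x)^3/n^2\ \ge\ \tfrac{11}{8}\min\{d(x),n/4\}.
\end{equation}
Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
\Pr[S_x\ge\mu(x)+s]\le e^{-2s^2/n},\qquad\Pr[S_x\le\mu(x)-s]\le e^{-2s^2/n}.
\end{equation}
Since $\mu(0.26n)<0.17n$, it follows that
\begin{equation}\label{eq:stay}
\Pr[S_x>n/4]\le e^{-n/100}\qquad\text{for }x\le0.26n.
\end{equation}

The next statement says that a fixed collection of cuts is decided quickly. Its proof is in Appendix~\ref{app:polar}.

\begin{proposition}\label{prop:polar}
Let $\mathcal D$ be a fixed family of $M\le2^{n+1}$ lower sets that includes $\emptyset$ and $\Sigma$, and let $t_0=\lceil C\log(nM)\rceil$ for a sufficiently large $C$. Against any $T$-bounded adversary, the following holds with probability at least $1-n^{-a}$. There are consecutive members $D\subset D'$ of $\mathcal D$ such that, at every time from $t_0$ to $t_0+n^a$, all but at most $(8a+4)T$ nodes hold values in $D'\setminus D$.
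\end{proposition}

\subsection{Reduction from values to ranks}

Without an adversary, the nodes almost surely reach exact consensus, because in each round they may all sample the first node twice. Start this process from the values $1,\ldots,n$, and define
\begin{align*}
w_x&=\Pr[\text{the consensus value is }x],\\
q_k(x)&=\Pr[\text{the $k$-th smallest value after one update is }x].
\end{align*}
Set $w_0=w_{n+1}=0$. Considering the lower set $\{1,\ldots,x\}$, we see that $w_1+\cdots+w_x$ is the probability that the two-value chain started at $x$ is absorbed at $n$, and that
\begin{equation}\label{eq:dual}
q_k(1)+\cdots+q_k(x)=\Pr[S_x\ge k].
\end{equation}
For a function $\varphi$ on ranks, write $(\varphi q)(x)=\sum_k\varphi(k)q_k(x)$. For a configuration with sorted values $v_1\le\cdots\le v_n$ and a set $A\subseteq\Sigma$, define
\[
W_A=\sum_{x=1}^nw_x\,\ind[v_x\in A].
\]

\begin{lemma}\label{lem:martingale}
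Let $v'_1\le\cdots\le v'_n$ be the values after one update. For every $\varphi$ and $A$,
\begin{equation}\label{eq:transport}
\E\sum_k\varphi(k)\ind[v'_k\in A]=\sum_x(\varphi q)(x)\ind[v_x\in A].
\end{equation}
Moreover, $W_A$ is the probability that the process without an adversary reaches consensus on a value in $A$. An update preserves $W_A$ in expectation, and $wq=w$.
\end{lemma}
\begin{proof}
Label the nodes $1,\ldots,n$ in sorted order, and run the rule on the labels with the same samples. The map $x\mapsto v_x$ is nondecreasing, so it commutes with medians and with order statistics. This gives \eqref{eq:transport} and the interpretation of $W_A$. The Markov property then shows that $W_A$ is preserved in expectation. Taking $v_x=x$ and $A$ a singleton gives $wq=w$.\qed
\end{proof}

A rewrite can change the ranks of almost all nodes. Its effect on $W_A$ is nevertheless controlled by the quantity
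\[
\beta=\frac12\sum_{x=0}^n|w_{x+1}-w_x|.
\]
This is both the total ascent and the total descent of $w$. In particular, $w_x\le\beta$ for all $x$.

\begin{lemma}\label{lem:rewrite}
Changing the value of one node changes $W_A$ by at most $\beta$.
\end{lemma}
\begin{proof}
Reversing the change if necessary, assume that the node moves from rank $i$ to rank $j\ge i$. Let $e_x=\ind[v_x\in A]$, and let $e^*$ indicate whether the new value is in $A$. The change in $W_A$ is
\[
\sum_{x=i+1}^{j}e_x(w_{x-1}-w_x)+e^*w_j-e_iw_i.
\]
This is at most the total descent of $w$ between $i$ and $j$, plus $w_j$. Since $w_j$ is at most the total descent after $j$, the change is at most $\beta$. In the same way, it is at least minus the total ascent, which is $-\beta$.\qed
\end{proof}

It remains to bound $\beta$. The main estimate is the following, which we prove in Appendix~\ref{app:smooth}.

\begin{lemma}\label{lem:smooth}
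For all $1\le k\le n$ and all integers $x$ with $d(x)\le n/4+1$,
\[
|q_k(x+1)-q_k(x)|\le\frac Cn\exp\left(-\frac{|k-\mu(x)|}{\sqrt n}\right).
\]
\end{lemma}

\begin{lemma}\label{lem:weights}
The weights satisfy
\begin{enumerate}
\item[(i)] $\sum_{d(x)>n/4}w_x\le e^{-cn}$;
\item[(ii)] $|w_{x+1}-w_x|\le C/n$ whenever $d(x)\le n/4+1$;
\item[(iii)] $\beta\le C/\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start the two-value chain at $x\le0.26n$. By \eqref{eq:stay}, it is at most $n/4$ at each of the times $1,\ldots,n$, except with probability $ne^{-n/100}$. While it is at most $n/4$, each step multiplies it by at most $3/4$ in expectation. So it is absorbed at $n$ with probability at most $ne^{-n/100}+n(3/4)^{n-1}$. This and the symmetric bound give (i).

For $d(x)\le n/4+1$, the identity $wq=w$ and Lemma~\ref{lem:smooth} give
\[
|w_{x+1}-w_x|\le\frac Cn\sum_kw_k\,e^{-|k-\mu(x)|/\sqrt n},
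\]
which proves (ii). In this range $\mu(x+1)-\mu(x)\ge1$. Hence, for each $k$, the sum of the exponentials over $x$ is $O(\sqrt n)$. These $x$ therefore contribute $O(1/\sqrt n)$ to $\beta$. By (i), the others contribute at most $e^{-cn}$.\qed
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is a $t_0=O(\log n)$ with the following property. Fix any $\Sigma$, any initial configuration and any $T$-bounded adversary. Let $Z=v$ if the process settles by round $t_0$ on an initially present value $v$, and let $Z=\bot$ otherwise. Let $Z_0$ be the consensus value of the process without an adversary. Then the total variation distance between $Z$ and $Z_0$ is $O(T\log n/\sqrt n)$.
\end{theorem}
\begin{proof}
Let $\mathcal D$ consist of $\emptyset$, $\Sigma$, and the sets $\{u:u<v\}$ and $\{u:u\le v\}$ for all initial values $v$. Then $|\mathcal D|\le2n+2$, so Proposition~\ref{prop:polar} applies with $t_0=O(\log n)$. The difference of two consecutive members of $\mathcal D$ either is a single initial value or contains no initial value.

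Let $A$ be any set of initial values, and let $W_A(t)$ be the value of $W_A$ at time $t$. By Lemmas~\ref{lem:martingale} and~\ref{lem:rewrite},
\[
\E\,W_A(t_0)\ \ge\ W_A(0)-t_0T\beta\ =\ \Pr[Z_0\in A]-t_0T\beta.
\]
Suppose that the event of Proposition~\ref{prop:polar} occurs, and put $I=D'\setminus D$. The set $I$ is an interval, and at time $t_0$ all but $O(\sqrt n)$ nodes hold values in it. Thus $v_x\in I$ for every rank $x$ with $d(x)\le n/4$. If $Z\notin A$, then $I$ is disjoint from $A$, and Lemma~\ref{lem:weights}(i) gives $W_A(t_0)\le e^{-cn}$. Consequently
\[
\E\,W_A(t_0)\le\Pr[Z\in A]+n^{-a}+e^{-cn}.
\]
Combining the two bounds with Lemma~\ref{lem:weights}(iii), we get
\[
\Pr[Z_0\in A]-\Pr[Z\in A]=O(T\log n/\sqrt n).
\]
Since $Z_0$ is always an initial value, the maximum of the left side over $A$ is the total variation distance.\qed
\end{proof}

\begin{corollary}\label{cor:valid}
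For any number of opinions and any $T$-bounded adversary, the median rule settles on a valid value within $O(\log n)$ rounds with probability $1-O(T\log n/\sqrt n)$.
\end{corollary}
\begin{proof}
Condition on the adversary's first move, which determines the set $A$ of valid values. At most $T$ nodes initially hold values outside $A$, so $\Pr[Z_0\in A]\ge1-T\beta$. Now apply Theorem~\ref{thm:main}.\qed
\end{proof}

When $\Sigma$ is finite, agreement on some value is possible all the way up to $T=\sqrt n$.

\begin{theorem}\label{thm:finite}
If $|\Sigma|=m\le2^n$, then against any $\sqrt n$-bounded adversary the median rule settles within $O(\log n+\log m)$ rounds with probability at least $1-n^{-a}$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:polar} to the family of all $m+1$ lower sets. Consecutive members differ by a single value.\qed
\end{proof}

\subsection{Which value wins?}

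Theorem~\ref{thm:main} gives more than validity, since every property of the honest outcome survives the attack up to an error of $O(T\log n/\sqrt n)$. For example, Lemma~\ref{lem:core} below and Lemma~\ref{lem:weights}(i) show that the expected distance between $n/2$ and the rank of the honest winner is $O(\sqrt n)$. So for $T=o(\sqrt n/\log n)$, the adversary can neither forge the outcome nor move it far from the median of the inputs, except with probability $o(1)$.

\section{The threshold $\sqrt n/\log n$ is sharp}\label{sec:lower}

We call the set of nodes holding a given value a {\it class}. A class occupies an interval of ranks. The {\it core} is the set of ranks $x$ with $d(x)\le8\sqrt n$. Throughout this section,
\[
s=\lceil n^{1/10}\rceil,\qquad L=\lfloor\tfrac1{20}\log_2n\rfloor,\qquad\text{so that}\qquad2^{2L}s\le2n^{1/5}.
\]
Both attacks exploit the same fact. A small class needs $\Omega(\log n)$ rounds to become large, and during that time the adversary can afford to rewrite it.

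\begin{theorem}\label{thm:stall}
Let $T\ge n^{1/4}$, and let $H\ge1$ be an integer with $|\Sigma|\ge n2^H$. There are an initial configuration and a $T$-bounded adversary such that, with probability at least
\[
1-\frac{CH}{\log n}\exp\left(-\frac{cT\log n}{\sqrt n}\right),
\]
no value is held by $2n/3$ or more nodes at any time $t\le H$.
\end{theorem}
\begin{proof}
We may assume that $\Sigma=\{0,1,\ldots,n2^H-1\}$. Initially, the nodes form classes of size at most $s$ whose values are distinct multiples of $2^H$. These classes are {\it born} at time $0$. A class born at time $b$ with value $v$ {\it owns} the interval $[v,v+2^{H-b})$, and its {\it age} at time $t$ is $t-b$. The intervals owned by the current classes will always be disjoint.

\paragraph{The strategy.}
At each time $t<H$, the adversary picks a uniformly random integer $z$ with $d(z)\le9\sqrt n$. It then {\it renews} every class whose ranks all lie within distance $T/3$ of $z$. To renew a class with value $v$ and age $j$, it splits the class into at most $2^j$ groups of size at most $s$, and gives them the values $v,\ v+2^{H-t},\ v+2\cdot2^{H-t},\ldots$. These groups count as new classes born at time $t$. Their intervals are disjoint subsets of the interval owned by the old class, so no other class changes its ranks. At most $2T/3+1\le T$ nodes are rewritten.

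The strategy is feasible as long as every class of age $j$ has at most $2^js$ nodes. If this ever fails, we say that an {\it overflow} has occurred, and the adversary stops. By Lemma~\ref{lem:growth}, an overflow occurs by time $H$ with probability at most $Hne^{-s/14}$.

Suppose that there has been no overflow, and consider a core rank $x$ that belongs to a class of age at most $2L$. This class has at most $2n^{1/5}\le T/12$ nodes, so it is renewed whenever $|z-x|\le T/4$. That happens with probability at least
\[
\frac{T/2-1}{19\sqrt n}\ \ge\ \kappa:=\frac{T}{40\sqrt n}.
\]

\paragraph{One generation.}
Let {\it generation $g$} consist of the classes born at times $b$ with $gL\le b<(g+1)L$. For $t\ge(g+1)L$, let $e_t(x)=1$ if, at time $t$, rank $x$ belongs to a class of generation $g$ and there has been no overflow. Otherwise let $e_t(x)=0$. Put $Y_t=\sum_xw_xe_t(x)$. Renewals and overflows can only decrease this sum. So, by Lemma~\ref{lem:martingale}, $Y_t$ is a nonnegative supermartingale.

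Assume that $(g+2)L\le H$. Define $\varphi_L=w$ and, for $j=L-1,\ldots,0$,
\[
\varphi_j(x)=\bigl(1-\kappa\ind[x\in\text{core}]\bigr)\,(\varphi_{j+1}q)(x).
\]
Let $N_j=\sum_x\varphi_j(x)\,e_{(g+1)L+j}(x)$. At the times $(g+1)L+j$ with $0\le j<L$, all classes of generation $g$ have age at most $2L$. Each of their core ranks is therefore removed from the generation with probability at least $\kappa$, and their other ranks are either removed or left in place. Applying \eqref{eq:transport} to the update that follows gives $\E N_{j+1}\le\E N_j$. Hence, by Lemma~\ref{lem:avoid},
\[
\E\,Y_{(g+2)L}=\E N_L\le\sum_x\varphi_0(x)\le\delta:=2(1-\kappa/10)^L+Le^{-cn}.
\]
By the maximal inequality for nonnegative supermartingales, the probability that $Y_t\ge1/2$ for some $t\ge(g+2)L$ is at most $2\delta$.

\paragraph{Conclusion.}
Suppose that there is no overflow, and that at some time $t\le H$ a class of generation $g$ has at least $2n/3$ nodes. Its age then exceeds $2L$, so $t\ge(g+2)L$. The class also covers the core, so $Y_t\ge1/2$ by Lemma~\ref{lem:core}. At most $H/L$ generations are relevant. The probability that such a class appears is thus at most $2\delta H/L+Hne^{-s/14}$. Since $\kappa L=\Theta(T\log n/\sqrt n)=O(\log n)$, this has the claimed form.\qed
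\end{proof}

\begin{corollary}\label{cor:stall}
Each of the following holds with probability $1-o(1)$, for a suitable initial configuration and adversary.
\begin{enumerate}
\item[(i)] If $\Sigma$ is infinite and $\lambda=T\log n/\sqrt n\to\infty$, then the rule needs $e^{\Omega(\lambda)}\log n$ rounds to settle. For $T=\lfloor\sqrt n\rfloor$, this is $n^{\Omega(1)}$.
\item[(ii)] If $T=\lfloor\sqrt n\rfloor$ and $2\le|\Sigma|=m\le2^{n^c}$ for a small constant $c>0$, then it needs $\Omega(\log n+\log m)$ rounds.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take $H=\lfloor e^{c\lambda/2}\log n\rfloor$ in Theorem~\ref{thm:stall}, with $c$ as in that theorem. For (ii) with $m\ge n^2$, take $H=\lfloor\log_2(m/n)\rfloor$.

For $m<n^2$, split the nodes evenly between two values and make no corruptions. By \eqref{eq:drift} and \eqref{eq:hoeff}, each round changes $d$ to at most $\frac32d+\sqrt{n\log n}$, except with probability $2/n^2$. Hence $d=o(n)$ during the first $\frac12\log n$ rounds.\qed
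\end{proof}

Below the threshold, the error term in Theorem~\ref{thm:main} has the right order.

\begin{theorem}\label{thm:forge}
Let $\Sigma=\mathbb R$, let the initial values be distinct, and let $T\le\sqrt n/\log n$. There is a $T$-bounded adversary, active only in the first $L$ rounds, such that with probability $\Omega(T\log n/\sqrt n)$ the nodes reach consensus on a value that no node held initially.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:core}, some core rank has weight at least $1/(34\sqrt n)$. By Lemma~\ref{lem:weights}(ii), there is then an interval $J$ of $\Omega(\sqrt n)$ ranks, each of weight at least $1/(68\sqrt n)$. Let $A$ be the set of reals that are not initial values.

In each of the first $L$ rounds, the adversary selects $T$ nodes that hold initial values and whose classes lie inside $J$. It gives them distinct new values in $A$, each above the node's old value and below the next larger value present. The rewritten nodes stay within the ranks of their old classes, so $W_A$ increases by at least $T/(68\sqrt n)$. The adversary stops for good if some class has more than $2^Ls$ nodes, which has probability $o(1)$ by Lemma~\ref{lem:growth}. It also stops for good if it cannot find $T$ such nodes.

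If it stops for the second reason, then at most $T+2\cdot2^Ls=o(\sqrt n)$ ranks of $J$ hold initial values, so $W_A=\Omega(1)$. If this has probability at least $1/2$, then $\E\,W_A(L)=\Omega(1)$ by Lemma~\ref{lem:martingale}. Otherwise, the adversary acts in each of the $L$ rounds with probability at least $1/3$, and $\E\,W_A(L)\ge LT/(204\sqrt n)$. In both cases $\E\,W_A(L)=\Omega(T\log n/\sqrt n)$. This expectation is the probability that the consensus value lies in $A$.\qed
\end{proof}

\subsection{Supporting Lemmas}

\begin{lemma}\label{lem:growth}
Let $\ell\ge s$. A class of at most $\ell$ nodes has at most $2\ell$ nodes after an update, except with probability $e^{-s/14}$.
\end{lemma}
\begin{proof}
If the class occupies the ranks $x+1,\ldots,y$, then its new size is a sum of independent indicators with mean $\mu(y)-\mu(x)\le3\ell/2$. The Chernoff bound gives a probability of at most $e^{-\ell/14}$ that this sum exceeds $2\ell$.\qed
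\end{proof}

Put $\bar d(x)=\min\{d(x),n/4\}$.

\begin{lemma}\label{lem:core}
If $B$ has distribution $q_k$, then $\E\,\bar d(B)\le\frac8{11}d(k)+\sqrt n$. Moreover, $\sum_xw_x\bar d(x)\le4\sqrt n$, and the core has total weight at least $1/2$.
\end{lemma}
\begin{proof}
Let $r>0$. If $x$ is the largest integer with $\mu(x)\le k-r$, then \eqref{eq:dual} and \eqref{eq:hoeff} give
\[
\Pr[\mu(B)\le k-r]=\Pr[S_x\ge k]\le e^{-2r^2/n}.
\]
If there is no such $x$, the probability is zero. Likewise, $\Pr[\mu(B-1)\ge k+r]\le e^{-2r^2/n}$. Integrating over $r$ and using $\mu(B)-\mu(B-1)\le3/2$, we obtain
\[
\E|\mu(B)-k|\le\tfrac32+\sqrt{\pi n/2}\le\tfrac{11}8\sqrt n.
\]
By \eqref{eq:drift}, $\frac{11}8\bar d(B)\le d(k)+|\mu(B)-k|$, which proves the first claim.

Now average over $k$ with weights $w_k$. By $wq=w$ and Lemma~\ref{lem:weights}(i), the sum $R=\sum_xw_x\bar d(x)$ satisfies $R\le\frac8{11}(R+ne^{-cn})+\sqrt n$. Thus $R\le4\sqrt n$, and Markov's inequality gives the last claim.\qed
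\end{proof}

\begin{lemma}\label{lem:avoid}
For $0<\kappa\le1/2$, the function $\varphi_0$ defined in the proof of Theorem~\ref{thm:stall} satisfies $\sum_x\varphi_0(x)\le2(1-\kappa/10)^L+Le^{-cn}$.
\end{lemma}
\begin{proof}
Let $B_0,B_1,\ldots$ be the Markov chain that starts from $w$ and moves from $k$ to $x$ with probability $q_k(x)$. It is stationary because $wq=w$. Unfolding the definition of $\varphi_0$ gives
\[
\sum_x\varphi_0(x)=\E\prod_{i=1}^L\bigl(1-\kappa\ind[B_i\in\text{core}]\bigr).
\]
Put $V(x)=1+\kappa\bar d(x)/(4\sqrt n)$. We claim that, whenever $d(k)\le n/4$,
\begin{equation}\label{eq:lyap}
\bigl(1-\kappa\ind[k\in\text{core}]\bigr)\sum_xq_k(x)V(x)\le(1-\kappa/10)V(k).
\end{equation}
Write $u=d(k)/\sqrt n$. By Lemma~\ref{lem:core}, the sum in \eqref{eq:lyap} is at most $1+\kappa(\frac14+\frac2{11}u)$. The right side is at least $1+\kappa(-\frac1{10}+\frac{19}{80}u)$. If $k$ is in the core, the left side is at most $1+\kappa(-\frac34+\frac2{11}u)$, which is smaller. Otherwise $u>8$, and the claim follows from $8(\frac{19}{80}-\frac2{11})>\frac14+\frac1{10}$.

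Now iterate \eqref{eq:lyap}, using $V\ge1$ and $\E V(B_1)\le1+\kappa\le2$. The trajectories with $d(B_i)\le n/4$ for all $1\le i\le L$ contribute at most $2(1-\kappa/10)^L$. The other trajectories have probability at most $Le^{-cn}$ by Lemma~\ref{lem:weights}(i).\qed
\end{proof}

\section{Future Directions}\label{sec:future}

\paragraph{Other rules}
Our lower bounds concern only the median rule. Is there a memoryless rule with a constant sample size that achieves valid consensus on arbitrary values in polylogarithmic time for every $T=o(\sqrt n)$?

\paragraph{Above the threshold}
For infinite $\Sigma$ and $T=\sqrt n$, the adversary can stall the rule for polynomially many rounds. We have not proved a matching upper bound in this regime.

\paragraph{Sparse networks}
On the complete graph, a node's chance of supplying the winning value depends only on its rank. On an expander it also depends on the node's position. It would be interesting to know whether a single corruption still has influence $O(1/\sqrt n)$ there.

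\begin{thebibliography}{10}

\bibitem{Becchetti}
Becchetti, L., Clementi, A., Natale, E., Pasquale, F., Trevisan, L.:
Stabilizing consensus with many opinions. In: SODA (2016). arXiv:1508.06782

\bibitem{Cachin}
Cachin, C., Dou, J., Scheideler, C., Schneider, P.:
A lightweight approach for state machine replication. arXiv:2509.17771 (2025)

\bibitem{Doerr}
Doerr, B., Goldberg, L.A., Minder, L., Sauerwald, T., Scheideler, C.:
Stabilizing consensus with the power of two choices. In: SPAA, pp. 149--158 (2011)

\bibitem{Ghaffari}
Ghaffari, M., Lengler, J.:
Nearly-tight analysis for 2-choice and 3-majority consensus dynamics. In: PODC (2018)

\bibitem{Goel}
Goel, A., Lee, D.:
Triadic consensus: A randomized algorithm for voting in a crowd. In: WINE, pp. 434--447 (2012)

\bibitem{Haeupler}
Haeupler, B., Kaufmann, M., Ravi, R.R., Schaller, U.:
Adversarially-robust gossip algorithms for approximate quantile and mean computations. arXiv:2502.15320 (2025)

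\bibitem{Lichtenstein}
Lichtenstein, D., Linial, N., Saks, M.:
Some extremal problems arising from discrete control processes. Combinatorica 9, 269--287 (1989)

\bibitem{Robinson}
Robinson, P., Scheideler, C., Setzer, A.:
Breaking the $\tilde\Omega(\sqrt n)$ barrier: Fast consensus under a late adversary. In: SPAA (2018). arXiv:1805.00774

\bibitem{Shimizu}
Shimizu, N., Shiraga, T.:
3-Majority and 2-Choices with many opinions. In: PODC (2025)

\bibitem{Siegmund}
Siegmund, D.:
The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. Annals of Probability 4, 914--924 (1976)

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:smooth}}\label{app:smooth}

We write the difference as a contour integral and estimate it on a circle close to the unit circle.

For real $y\in[x-1,x+1]$, put $p=y/n$, $r_1=2p-p^2$ and $r_0=p^2$. Then $p\in[1/5,4/5]$ and $r_0,r_1\in[1/25,24/25]$. For integer $y$, the generating function of $S_y$ is
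\[
g_y(z)=(1-r_1+r_1z)^y(1-r_0+r_0z)^{n-y},
\]
and $(g_y(z)-1)/(z-1)=\sum_{k\ge1}\Pr[S_y\ge k]\,z^{k-1}$. Put $\Delta=g_{x+1}-2g_x+g_{x-1}$. By \eqref{eq:dual}, the difference $q_k(x+1)-q_k(x)$ is the coefficient of $z^{k-1}$ in the polynomial $\Delta(z)/(z-1)$.

Choose $\theta=\pm1/\sqrt n$ so that $\theta(k-\mu(x))\ge0$, and write $\zeta=\theta+it$. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
|q_k(x+1)-q_k(x)|\le\frac{e^{-\theta(k-1)}}{2\pi}\int_{-\pi}^{\pi}\frac{|\Delta(e^\zeta)|}{|e^\zeta-1|}\,dt.
\end{equation}

\paragraph{The size of $g_y$.}
Let $r\in[1/25,24/25]$, and put $\tilde r=re^\theta/(1-r+re^\theta)$, which is bounded away from $0$ and $1$. For $|t|\le\pi$, Hoeffding's lemma gives
\begin{align*}
|1-r+re^\zeta|&=(1-r+re^\theta)\sqrt{1-2\tilde r(1-\tilde r)(1-\cos t)}\\
&\le\exp(r\theta+\theta^2/8-ct^2).
\end{align*}
We have $yr_1+(n-y)r_0=\mu(y)$, $|\mu(y)-\mu(x)|\le3/2$ and $n\theta^2=1$. Therefore
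\begin{equation}\label{eq:size}
|1-r_1+r_1e^\zeta|^y\,|1-r_0+r_0e^\zeta|^{n-y}\le Ce^{\theta\mu(x)-cnt^2}.
\end{equation}

\paragraph{Large $t$.}
For $1/4\le|t|\le\pi$ we have $|e^\zeta-1|\ge c$. Applying \eqref{eq:size} to the three terms of $\Delta$ shows that this range contributes at most $Ce^{\theta\mu(x)-cn}$ to the integral.

\paragraph{Small $t$.}
For $|t|<1/4$ we have $|\zeta|\le1/2$, so $|\zeta|/2\le|e^\zeta-1|<0.7$. Using the principal logarithm, define
\[
\Lambda(p,\zeta)=p\log\bigl(1+r_1(e^\zeta-1)\bigr)+(1-p)\log\bigl(1+r_0(e^\zeta-1)\bigr).
\]
Then $g_y(e^\zeta)=\exp(n\Lambda(y/n,\zeta))$ extends $g_y$ smoothly to real $y$, and the modulus of this extension is the left side of \eqref{eq:size}.

The function $\Lambda$ is smooth on a neighborhood of the compact set $[1/5,4/5]\times\{|\zeta|\le1/2\}$, and it vanishes when $\zeta=0$. Hence $\partial_p\Lambda$ and $\partial_p^2\Lambda$ are both $O(|\zeta|)$. Since $|\zeta|\ge1/\sqrt n$, it follows that
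\[
|\partial_y^2g_y(e^\zeta)|=\left|(\partial_p\Lambda)^2+\frac{\partial_p^2\Lambda}{n}\right|\,|g_y(e^\zeta)|\le C|\zeta|^2e^{\theta\mu(x)-cnt^2}.
\]
The second difference $\Delta(e^\zeta)$ is an average of $\partial_y^2g_y(e^\zeta)$ over $y\in[x-1,x+1]$, so it obeys the same bound. This range therefore contributes at most
\[
Ce^{\theta\mu(x)}\int_{-\infty}^{\infty}\left(\frac1{\sqrt n}+|t|\right)e^{-cnt^2}\,dt\le\frac Cn\,e^{\theta\mu(x)}.
\]

Substituting both contributions into \eqref{eq:cauchy} gives the bound $(C/n)e^{-\theta(k-\mu(x))}$, which is the claim.\qed

\section{Proof of Proposition \ref{prop:polar}}\label{app:polar}

The proof has three parts. Each cut first leaves the balanced region, then stays on its side, and finally its minority shrinks to $O(T)$ nodes.

\paragraph{Part A: Leaving the balanced region.}
Fix a lower set, and let $X_t$ be the number of nodes with values in it at time $t$. Put
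\[
U(x)=\min\{1,\,22\sqrt n/d(x)\},
\]
with $U(x)=1$ when $d(x)=0$. We claim that there is a constant $\gamma>0$ such that, given any history with $d(X_t)<n/4$ and any rewrite,
\begin{equation}\label{eq:escape}
\E\,U(X_{t+1})\le(1-\gamma)U(X_t).
\end{equation}
Write $d=d(X_t)=u\sqrt n$.

Suppose first that $u\ge22$. After the rewrite, the count is at distance at least $\frac{21}{22}d$ from $n/2$. By \eqref{eq:drift}, the mean of $X_{t+1}$ is at distance at least $\frac{21}{16}d$ from $n/2$. By \eqref{eq:hoeff}, we have $d(X_{t+1})\ge\frac54d$ except with probability $e^{-u^2/128}$, which is at most $\frac1{10}\cdot\frac{22}{u}$. Hence $\E\,U(X_{t+1})\le\frac9{10}U(X_t)$.

Suppose next that $u<22$. After the rewrite, the count is within $23\sqrt n$ of $n/2$. So $X_{t+1}$ is a sum of $n$ independent indicators with parameters in $[1/16,15/16]$. By the Berry--Esseen theorem, there is a constant $\eta>0$ such that $X_{t+1}$ deviates from its mean by at least $44\sqrt n$, in the direction away from $n/2$, with probability at least $\eta$. In that event $U(X_{t+1})\le1/2$. Hence $\E\,U(X_{t+1})\le1-\eta/2$, while $U(X_t)=1$. This proves \eqref{eq:escape}.

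Since $1/\sqrt n\le U\le1$, the probability that $d(X_j)<n/4$ for all $j\le t$ is at most $\sqrt n(1-\gamma)^t$. Take
\[
t_1=\lceil\gamma^{-1}\log(2Mn^{a+1/2})\rceil=O(n).
\]
With probability at least $1-n^{-a}/2$, every member of $\mathcal D$ then has $d(X_j)\ge n/4$ at some time $j\le t_1$.

\paragraph{Part B: Staying on one side.}
Call a lower set {\it light} if at most $n/4$ nodes hold values in it, and {\it heavy} if at least $3n/4$ do. After the rewrite in a given round, let $D^*$ be the union of all lower sets whose count is at most $0.26n$. Lower sets are nested, so $D^*$ also has count at most $0.26n$. It contains every lower set that was light before the rewrite. By \eqref{eq:stay}, $D^*$ is light after the update, except with probability $e^{-n/100}$.

Thus all light sets stay light simultaneously, and by symmetry all heavy sets stay heavy. Over $t_1$ rounds, this fails with probability at most $2t_1e^{-n/100}$.

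On the events of Parts A and B, each member of $\mathcal D$ is light or heavy at time $t_1$. Let $D$ be the largest light member and $D'$ the smallest heavy member. They are consecutive in $\mathcal D$.

\paragraph{Part C: Shrinking the minority.}
For $t\ge t_1$, let $Y_t$ be the number of nodes with values in $D$. Given the history and the rewrite, $Y_{t+1}$ is a sum of independent indicators with mean $\nu\le3(Y_t+T)^2/n$.

If $Y_t\le n/4$, then $\nu\le0.78(Y_t+T)$. The Chernoff bound gives
\[
Y_{t+1}\le0.9(Y_t+T)+\sqrt n,
\]
except with probability $e^{-c\sqrt n}$. So $Y_t$ remains at most $n/4$, and after $O(\log n)$ further rounds it is at most $20\sqrt n$. From then on $\nu=O(1)$.

Put $b=2a+1$. Using $\Pr[Y_{t+1}\ge j]\le\nu^j/j!$, we get $Y_{t+1}\le b\log n$ except with probability $n^{-b}$. If $T\ge\log n$, this gives $Y_{t+1}\le bT$. If $T<\log n$, then in the following rounds $\nu=O(\log^2n/n)\le n^{-1/2}$, and the same inequality gives $Y_{t+1}\le2b\le2bT$ except with probability $n^{-b}$.

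The same argument applies to the complement of $D'$. A union bound over $O(n^a)$ rounds shows that, except with probability $O(n^{-a-1})$, at most $4bT=(8a+4)T$ nodes hold values outside $D'\setminus D$ at every time from $t_1+O(\log n)$ to $t_0+n^a$. For a sufficiently large $C$, this range starts no later than $t_0$. The failure probabilities of the three parts add up to at most $n^{-a}$.\qed

\end{document}
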